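\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.4cm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\zb{\bar z}
\def\yb{\bar y}
\def\xb{\bar\xi}
\def\es{\slashed{\epsilon}}

\begin{document}
\begin{center}
{\Large\bf A Self-Calibrating Measurement of Transversity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{4mm}

\noindent{\bf Abstract:}
The leading-order cross section for the direct production of charged $\rho$ mesons
on a polarized nucleon is derived for arbitrary photon virtuality. It contains a
term linear in transversity, with an analyzing power of order one that is fixed by
unpolarized data of the same reaction. The absolute values of $\delta u$,
$\delta d$, $\delta\bar u$ and $\delta\bar d$ follow without any fragmentation
function, and their signs follow from that of the $\rho$ tensor coupling.

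\section{Introduction}

Of the three twist-two quark distributions $q(x)$, $\Delta q(x)$ and $\delta q(x)$,
only the transversity $\delta q(x)$ is chiral-odd. Every measurement of it
therefore needs a chiral-odd partner. In semi-inclusive DIS (SIDIS) the usual
partners are the Collins function \cite{collins} and the two-meson interference
fragmentation function (FF) \cite{jjt}.

Korotkov and Nowak \cite{kn} showed that Collins asymmetries at HERMES and TESLA-N
would determine the shapes of $\delta q(x)$ and of the polarized FF. Multiplying
one by a constant and dividing the other by it leaves the data unchanged, so they
had to assume $\delta u(x_0)=\Delta u(x_0)$ at $x_0=0.25$. Later analyses take the
size of the FF from $e^+e^-$ annihilation \cite{anselmino,radici,jam}. This
requires a second experiment, together with universality, evolution and a flavor
ansatz for the FF. It also leaves the overall sign of $\delta q$ undetermined
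\cite{amv}, unless lattice results for transversity itself are included
\cite{jam,dong}. The recent proposals based on energy and charge flow
\cite{kang,li} still involve a non-perturbative chiral-odd final-state function.

Other methods avoid fragmentation. The Drell-Yan asymmetry \cite{ralston} is
quadratic in transversity. Exclusive two-meson production \cite{ipst} probes
off-forward distributions. Lepton-pair photoproduction \cite{ps} is linear in
$\delta q$, but its normalization depends on the chiral-odd distribution amplitude
(DA) of the photon.

This paper uses the direct production of an isolated meson at large transverse
momentum. That mechanism, including the unpolarized $\rho$ rates, goes back to
Refs.~\cite{bg}. The helicity asymmetry for pions is given in Ref.~\cite{acw}, and
the quark-helicity-conserving amplitudes for virtual photons in Ref.~\cite{hk}.
The closest earlier work is that of Brodsky, Diehl, Hoyer and Peign\'e \cite{bdhp}.
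They suggested that transversity should appear in the interference of longitudinal
and transverse $\rho$ mesons, and left the question for further study.

The interference term is calculated below, and its coefficient turns out to be
measurable with an unpolarized target. The reason is that the $\rho$ recoils
against a single quark, so that the interference is a product of amplitudes whose
squares are observed separately. The main results are the cross section
(\ref{master}) and the extraction formula (\ref{calib}). They remove the
normalization assumption of Ref.~\cite{kn} without using $e^+e^-$ data.

\section{Direct $\rho$ Production on a Polarized Nucleon}

The reaction is $\ell N\to\ell'\rho^\pm Y$ with $\rho^\pm\to\pi^\pm\pi^0$, where no
other hadrons accompany the $\rho$. Three assumptions are made:
\begin{itemize}
\item[i)] Semi-exclusive collinear factorization holds, as in
Refs.~\cite{acw,bdhp}. It is used at leading power and lowest order in $\alpha_s$,
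with massless quarks and a narrow $\rho$.
\item[ii)] Isospin is conserved. The two twist-two DAs $\phi_\parallel(\xi)$ and
$\phi_\perp(\xi)$, normalized to one, are then symmetric under
$\xi\leftrightarrow\xb=1-\xi$.
\item[iii)] The integrals $J$ and $H$ in (\ref{JKH}) have the same sign.
\end{itemize}
The couplings are defined by $\la0|\bar d\gamma_\mu u|\rho^+\ra=f m_\rho e_\mu$ and
$\la0|\bar d\sigma_{\mu\nu}u|\rho^+\ra=if_T(e_\mu P_\nu-e_\nu P_\mu)$. In this
convention lattice QCD gives $f_T/f=0.629(8)$ at 2~GeV \cite{rqcd}, so iii) holds
for any non-negative DAs. It is needed only for the overall sign of $\delta q$.

\subsection{The Cross Section}

The subprocess is $\gamma^*(q)+a(p)\to\rho(P)+b(k)$ with $p=xP_N$. A $\rho^+$ is
produced on $a=u,\bar d$ and a $\rho^-$ on $a=d,\bar u$. Gluons do not contribute at
this order because the meson is charged. Let $y$ be the lepton inelasticity,
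$\yb=1-y$, and
\be
s=(p+q)^2,\qquad w=s+Q^2,\qquad z=1-\zb=\frac{p\cdot P}{p\cdot q}.
\ee
Then $(p-P)^2=-zw$ and $(p-k)^2=-\zb w$. The transverse momentum of the meson obeys
$P_\perp^2=z\zb s$, so $x=w/(2P_N\cdot q)$ is known for each event.

In the $\gamma^*N$ center-of-mass frame, axis 3 points along $\vec q$ and axis 1
along $\vec P_\perp$. The azimuths of the lepton and of the target spin in this
frame are $\psi$ and $\phi_S$. The decay angles $\Omega=(\theta,\phi)$ refer to the
$\rho$ rest frame, with axis $3'$ along $\vec P$ and axis $2'$ equal to axis 2. The
sign of the lepton helicity is $\lambda$. The target has helicity polarization
$S_L$ and transverse polarization $S_T$.

With $D_\xi=\xi\zb w+\xb Q^2$, the meson enters through three real integrals,
\be
J=f\!\int_0^1\! d\xi\,\frac{\phi_\parallel}{D_\xi},\qquad
K=f\!\int_0^1\! d\xi\,\frac{\xi\,\phi_\parallel}{\xb D_\xi},\qquad
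H=f_T\!\int_0^1\! d\xi\,\frac{\phi_\perp}{\xb D_\xi}.
\label{JKH}
\ee
They converge for all $Q^2\ge0$ if the DAs vanish linearly at the end points. For
photon helicity $\mu=+,0,-$ the reduced amplitudes for a longitudinal $\rho$ are
\begin{align}
A_+&=e_a\,\frac{wK+(1+z)Q^2J}{s}+e_b\,\frac{\zb Q^2K+(Q^2-s)J}{zw},\nonumber\\
A_0&=-\eta\left[e_a\,\frac{zJ}{s}+e_b\,\frac{J+\zb K}{zw}\right],\qquad
A_-=e_a\,zJ-e_b\,\frac{sK}{w},
\label{A}
\end{align}
where $\eta=Q\sqrt{2zs/\zb}$. For a transverse $\rho$ they are
\be
(B_+,B_0,B_-)=C H\,\big(\sqrt2\,zQ^2,\ 2QP_\perp,\ -\sqrt2\,\zb s\big),\qquad
C=\frac{e_a}{s}-\frac{e_b}{zw}.
\label{B}
\ee
Here $(e_a,e_b)=(\frac23,-\frac13)$ for $a=u,\bar u$ and $(-\frac13,\frac23)$ for
$a=d,\bar d$. Define
\be
L_+=-e^{-i\psi}A_++\sqrt{2\yb}\,A_0+\yb e^{i\psi}A_-,\qquad
L_-=-\yb e^{-i\psi}A_++\sqrt{2\yb}\,A_0+e^{i\psi}A_-,
\label{L}
\ee
and define $T_\pm$ in the same way from the $B_\mu$. Write
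$|L|^2=|L_+|^2+|L_-|^2$, $|T|^2=|T_+|^2+|T_-|^2$ and
\be
X=T_+L_--T_-L_+ .
\ee
The cross section per $d\psi\,d\phi_S/(2\pi)^2$ is
\begin{align}
\frac{d\sigma}{dx\,dy\,dQ^2dz\,d\Omega}=\frac{2\alpha^2\alpha_s^2\,\zb}{27\,yQ^2}
\sum_a\Big\{&q_a(x)\big[|L|^2\cos^2\theta+\tfrac12|T|^2\sin^2\theta\big]\nonumber\\
+\lambda S_L\,&\Delta q_a(x)\big[(|L_+|^2-|L_-|^2)\cos^2\theta
+\tfrac12(|T_+|^2-|T_-|^2)\sin^2\theta\big]\nonumber\\
+\lambda S_T\,&\delta q_a(x)\,\tfrac1{\sqrt2}\sin2\theta\;
{\rm Re}\big[Xe^{i(\phi+\phi_S)}\big]\Big\}.
\label{master}
\end{align}
Transversity thus appears in a double spin asymmetry, at the same power as the
unpolarized direct cross section.

\subsection{Derivation}

{\bf Spinors.} For a massless momentum $n$ in the 13-plane, let $|n\ra=u_+(n)$ be
the right-handed spinor with real components $(n_1,n_2)$. Let $|n]=u_-(n)$ be the
left-handed spinor with components $(-n_2,n_1)$. Then $\bar u_+=[n|$,
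$\bar u_-=\la n|$ and $\la mn\ra=-[mn]=m_1n_2-m_2n_1$. After a boost along axis 3 to
$q^0+q^3=1$, the components are
\be
P:\ \big(\sqrt z,\,P_\perp/\sqrt z\big),\qquad
k:\ \big(\sqrt{\zb},\,-P_\perp/\sqrt{\zb}\big),\qquad p:\ \big(0,\sqrt w\big).
\label{spinors}
\ee
Hence $\la Pk\ra=-\sqrt s$, $\la Pp\ra=\sqrt{zw}$ and $\la kp\ra=\sqrt{\zb w}$. The
photon polarizations are $\epsilon_\pm=\mp(\hat e_1\pm i\hat e_2)/\sqrt2$ and
$\epsilon_0=(q+2Q^2p/w)/Q$. Current conservation allows $\epsilon_0\to2Qp/w$, which
gives
\be
[m|\es_+|n\ra=\sqrt2\,m_1n_2,\qquad [m|\es_-|n\ra=-\sqrt2\,m_2n_1,\qquad
[m|\es_0|n\ra=2Q\,m_1n_1 .
\label{sand}
\ee

The meson is formed from quark $a$ with momentum $\xi P$ and antiquark $\bar b$ with
momentum $\xb P$. Their spinor product $v\bar u$ is replaced by $\Pi/(4N_c)$, where
$\Pi_0=f\phi_\parallel\slashed P$ and
$\Pi_\pm=f_T\phi_\perp\slashed e_\pm^*\slashed P$ for meson helicity $0$ and $\pm1$.
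With $e_\pm=\mp(\hat e_{1'}\pm i\hat e_{2'})/\sqrt2$,
\be
\Pi_0=f\phi_\parallel\big(|P\ra[P|+|P]\la P|\big),\quad
\Pi_+=\sqrt2f_T\phi_\perp|P][P|,\quad
\Pi_-=\sqrt2f_T\phi_\perp|P\ra\la P| .
\ee
A quark of positive helicity can therefore give only $\rho_0$ and a recoil quark of
positive helicity, or $\rho_+$ and a recoil quark of negative helicity. Subscripts
on $\rho$ denote its helicity.

{\bf Amplitudes.} There are four diagrams, with one gluon exchanged between the
lines $a$ and $b$ and the photon attached to any of the four legs. Up to a common
phase their sum is
\be
{\cal M}=\frac{eg^2C_F}{4N_c}\int_0^1 d\xi
\left[\frac{e_aN_a}{\xb s}-\frac{e_bN_b}{\xi zw}\right],
\label{M}
\ee
\begin{align}
N_a&=\bar u(k)\,\gamma_\nu\,\Pi\left[\frac{\gamma^\nu(\slashed p+\slashed q)\es}{s}
-\frac{\es(\xi\slashed P-\slashed q)\gamma^\nu}{D_\xi}\right]u(p),\nonumber\\
N_b&=-\bar u(k)\left[\frac{\es(\slashed k-\slashed q)\gamma^\nu}{zw}
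+\frac{\gamma^\nu(\slashed q-\xb\slashed P)\es}{D_{\xb}}\right]\Pi\,\gamma_\nu u(p).
\end{align}
Take $u(p)=|p\ra$ and use $q=P+k-p$ together with the Fierz identity
$\la m|\gamma^\nu|n]\gamma_\nu=2(|n]\la m|+|m\ra[n|)$. For $\Pi=|P\ra[P|$ this gives
\begin{align}
N_a&=-2[k|\es|p\ra-\frac{2\la Pp\ra}{D_\xi}
\Big([P|\es|p\ra[pk]-\xb\,[P|\es|P\ra[Pk]\Big),\nonumber\\
N_b&=2[k|\es|p\ra-\frac{2[kP]}{D_{\xb}}
\Big(\xi\la pP\ra[P|\es|P\ra+\la pk\ra[k|\es|P\ra\Big).
\label{NL}
\end{align}
For $\Pi=|P][P|$ the first diagram on each line is proportional to $[PP]=0$. The
other two give
\be
D_\xi N_a=D_{\xb}N_b=2\la kp\ra\,[P|\es\slashed q|P].
\label{NT}
\ee
Each of these four expressions vanishes for $\epsilon\to q$.

Inserting (\ref{spinors}) and (\ref{sand}), and writing
$N_{a,b}=-2\sqrt{2\zb w}\;n_{a,b}$ in (\ref{NL}), one finds
\be
\begin{array}{c|ccc}
\mu & D_\xi\,n_a & D_{\xb}\,n_b & [P|\es\slashed q|P]\\ \hline
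+ & \xi w+\xb(1+z)Q^2 & \xi s-(1-\xb z)Q^2 & -\sqrt2\,zQ^2\\
0 & -\xb z\,\eta & (1-\xb z)\,\eta & -2QP_\perp\\
- & \xb zs & \xb zs & \sqrt2\,\zb s
\end{array}
\ee
Now substitute $\xi\leftrightarrow\xb$ in the $e_b$ term of (\ref{M}). The amplitudes
for $\rho_0$ and $\rho_+$ become
\be
{\cal M}_\mu=-\frac{eg^2C_F}{N_c}\sqrt{\frac{\zb w}{2}}\;A_\mu
\qquad{\rm and}\qquad
{\cal M}_\mu=-\frac{eg^2C_F}{N_c}\sqrt{\frac{\zb w}{2}}\;B_\mu ,
\label{norm}
\ee
with $A_\mu$ and $B_\mu$ given by (\ref{A}) and (\ref{B}).

For a quark of negative helicity, angle and square brackets are exchanged. Every
term contains an even number of spinor products and one factor (\ref{sand}), and
$\la m|\es_\mu|n]=(-1)^\mu[m|\es_{-\mu}|n\ra$. The reduced amplitudes for $\rho_0$
and $\rho_-$ are therefore $(-1)^\mu A_{-\mu}$ and $(-1)^\mu B_{-\mu}$. The antiquark
channels are the charge conjugates of the quark channels. All helicity states of
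the $\rho$ acquire the same phase under charge conjugation, so these channels obey
the same formulae.

{\bf Spin Sums.} In the Breit frame the lepton current has time component
$(2Q/y)\sqrt{\yb}$ and transverse part
$(2Q/y)[(1-y/2)\,\hat t_1+i\lambda(y/2)\,\hat t_2]$, up to a common phase. Here
$\hat t_1=(\cos\psi,\sin\psi)$ and $\hat t_2=(-\sin\psi,\cos\psi)$. Equivalently,
the current is $\sqrt2\,Q/y$ times
\be
-a_+e^{-i\psi}\epsilon_++\sqrt{2\yb}\,\epsilon_0+a_-e^{i\psi}\epsilon_-,
\qquad a_\pm=1-\tfrac y2\pm\lambda\tfrac y2 .
\label{cur}
\ee
Contraction with (\ref{cur}) gives $L_\lambda$ and $T_\lambda$ for positive quark
helicity. Since $A_\mu$ and $B_\mu$ are real, it gives $L_{-\lambda}^*$ and
$T_{-\lambda}^*$ for negative quark helicity.

The incoming quark moves along $-\hat e_3$. By (\ref{spinors}) its helicity states
$+$ and $-$ are the Pauli spinors $(0,1)$ and $(-1,0)$. Its density matrix is thus
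\be
\varrho_{\pm\pm}=\tfrac12(q_a\pm S_L\Delta q_a),\qquad
\varrho_{+-}=\varrho_{-+}^*=-\tfrac12S_T\,\delta q_a\,e^{i\phi_S}.
\ee
Summing over the recoil helicity gives the density matrix $R$ of the meson:
\begin{align}
&R_{00}=\varrho_{++}|L_\lambda|^2+\varrho_{--}|L_{-\lambda}|^2,\qquad
R_{\pm\pm}=\varrho_{\pm\pm}|T_{\pm\lambda}|^2,\qquad R_{+-}=0,\nonumber\\
&R_{+0}=\varrho_{+-}T_\lambda L_{-\lambda},\qquad
R_{-0}^*=\varrho_{+-}T_{-\lambda}L_\lambda .
\end{align}
The decay distribution $\sum R_{\Lambda\Lambda'}Y_{1\Lambda}Y^*_{1\Lambda'}$ equals
\be
\frac3{4\pi}\Big\{R_{00}\cos^2\theta+\tfrac12(R_{++}+R_{--})\sin^2\theta
-\tfrac1{\sqrt2}\sin2\theta\;{\rm Re}\big[(R_{+0}-R_{-0}^*)e^{i\phi}\big]\Big\},
\label{decay}
\ee
and $R_{+0}-R_{-0}^*=\lambda\varrho_{+-}X$. The flux, the photon propagator, the
normalization of the current and the phase space supply the factor
$\alpha/(32\pi^2yQ^2w)$. The squared prefactor in (\ref{norm}) is
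$\frac{8}{81}e^2g^4\zb w$. Multiplying (\ref{decay}) by both gives (\ref{master}).

{\bf Known Limits.} The $\cos^2\theta$ terms can be compared with published results
for pions, whose DA is normalized to $f/\sqrt{24}$ in Refs.~\cite{acw,bdhp}. At
$Q^2=0$ they reproduce Eq.~(10) of Ref.~\cite{acw}, including its helicity
dependence. For $z\to1$ at fixed $Q^2$ and $s$ they reproduce Eq.~(14) of
Ref.~\cite{bdhp}. The absolute normalization agrees in both cases.

\section{Measurements of $\delta q(x)$ with Direct $\rho$ Mesons}

\subsection{Photoproduction}

Define
\be
I=f\!\int_0^1\! d\xi\,\frac{\phi_\parallel}{\xi},\qquad
r=\frac{f_T}{I}\int_0^1\! d\xi\,\frac{\phi_\perp}{\xi}.
\ee
At $Q^2=0$ one has $J=K=I/(\zb s)$ and $H=2rJ$, so $r>0$ by assumption iii). The
only non-zero amplitudes are
\be
A_+=(e_a-e_b/z)\,J,\qquad A_-=zA_+,\qquad B_-=-2\sqrt2\,r\zb A_+ .
\ee
Average (\ref{master}) over $\psi$ and divide by the photon flux
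$\alpha(1+\yb^2)/(2\pi yQ^2)$. The result is
\begin{align}
\frac{d\sigma_{\gamma N}}{dx\,dz\,d\Omega}=
\frac{4\pi\alpha\alpha_s^2I^2}{243\,z^2\zb s^2}\sum_a\omega_a\Big\{
&q_a\big[(1+z^2)\cos^2\theta+4r^2\zb^2\sin^2\theta\big]\nonumber\\
+\lambda P_\gamma S_L\,&\Delta q_a\big[(1-z^2)\cos^2\theta-4r^2\zb^2\sin^2\theta\big]
\nonumber\\
-\lambda P_\gamma S_T\,&\delta q_a\;2r\zb\,\sin2\theta\cos(\phi+\phi_S)\Big\}.
\label{photo}
\end{align}
Here $\omega_u=\omega_{\bar u}=(1+2z)^2$ and $\omega_d=\omega_{\bar d}=(2+z)^2$. The
circular polarization is $P_\gamma=P_B\,y(2-y)/(1+\yb^2)$ for beam polarization
$P_B$.

The analyzing power is the coefficient of $\lambda P_\gamma S_T\,\delta q/q$ relative
to the unpolarized term. Its modulus reaches $1/\sqrt{1+z^2}>0.7$ at
$\tan^2\theta=(1+z^2)/(4r^2\zb^2)$, whatever the value of $r$.

{\bf Calibration.} Two averages over the events in a bin of $x$, $z$ and $s$ are
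needed, with equal luminosities for $\lambda=\pm$:
\be
n_L=1-n_T=\tfrac12\big(5\la\cos^2\theta\ra-1\big),\qquad
M=\big\la\lambda\sin2\theta\cos(\phi+\phi_S)\big\ra .
\ee
The first is the fraction of longitudinal mesons and needs no polarization. The
integrals of $\cos^2\theta$, $\sin^2\theta$ and $\sin^22\theta\cos^2(\phi+\phi_S)$
over $\Omega$ are $4\pi/3$, $8\pi/3$ and $16\pi/15$. With
$Z=1+z^2+8r^2\zb^2$, Eq.~(\ref{photo}) then gives
\be
n_L=\frac{1+z^2}{Z},\qquad n_T=\frac{8r^2\zb^2}{Z},\qquad
M=-\frac{8r\zb}{5Z}\,P_\gamma S_T\,
\frac{\sum_a\omega_a\delta q_a}{\sum_a\omega_aq_a}.
\label{moments}
\ee
Since $\sqrt{n_Ln_T}=2\sqrt2\,r\zb\sqrt{1+z^2}/Z$, the parameter $r$ can be
eliminated:
\be
\boxed{\;{\cal A}\equiv\frac{\sum_a\omega_a\,\delta q_a(x)}{\sum_a\omega_a\,q_a(x)}
=-\frac{5}{2\sqrt2}\,\sqrt{\frac{1+z^2}{n_Ln_T}}\;\frac{M}{P_\gamma S_T}\;}
\label{calib}
\ee
The right-hand side consists of measured quantities only. The DAs, the couplings
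$f$ and $f_T$, $\alpha_s$ and the luminosity have all cancelled.

{\bf Flavor Separation.} Let ${\cal A}_N^\pm$ be the value of (\ref{calib}) for
$\rho^\pm$ on the target $N$. By isospin, in terms of proton distributions,
\begin{align}
\omega_u\delta u+\omega_d\delta\bar d&={\cal A}_p^+\,(\omega_uu+\omega_d\bar d),&
\omega_d\delta u+\omega_u\delta\bar d&={\cal A}_n^-\,(\omega_du+\omega_u\bar d),
\nonumber\\
\omega_d\delta d+\omega_u\delta\bar u&={\cal A}_p^-\,(\omega_dd+\omega_u\bar u),&
\omega_u\delta d+\omega_d\delta\bar u&={\cal A}_n^+\,(\omega_ud+\omega_d\bar u).
\label{flavor}
\end{align}
Each row is a $2\times2$ system with determinant $\pm(\omega_d^2-\omega_u^2)$. This is
non-zero because $\omega_d-\omega_u=3(1-z^2)$. Given the unpolarized densities, all
four transversity distributions are therefore determined at each $x$.

Where antiquarks are negligible, a proton target suffices:
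$\delta u/u={\cal A}_p^+$ and $\delta d/d={\cal A}_p^-$. A single bin, evolved to the
appropriate scale, then supplies the number $\delta u(x_0)$ that had to be assumed
in Ref.~\cite{kn}. The Collins analysis described there then also yields the
absolute value of $H_1^{\perp(1)}/D_1$.

{\bf Expected Precision.} From (\ref{photo}),
$\la\sin^22\theta\cos^2(\phi+\phi_S)\ra=4(2+n_L)/35$. For $N_{\rm ev}$ events and a
small asymmetry the statistical error is therefore
\be
\sigma({\cal A})=\frac{1}{P_\gamma S_T\sqrt{N_{\rm ev}F}},\qquad
F=\frac{14\,n_Ln_T}{5(1+z^2)(2+n_L)} .
\ee
The measurement of $n_L$ adds a relative error of order $1/\sqrt{N_{\rm ev}}$.

The following estimates use $f=210$~MeV, $f_T/f=0.629$ and the Gegenbauer moments
$a_2^\parallel=0.132$, $a_2^\perp=0.101$ of Ref.~\cite{rqcd}, with higher moments set
to zero. This gives $I=0.71$~GeV and $r=0.61$. Table~\ref{tab} is a direct
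evaluation of the formulae above.

\begin{table}[htb]
\centering
\begin{tabular}{c|cccc}
$z$ & $n_L$ & $-M/(P_\gamma S_T{\cal A})$ & $\sqrt F$ & $d\hat\sigma/dz$ [nb]\\ \hline
0.3 & 0.43 & 0.27 & 0.51 & 8.1\\
0.5 & 0.63 & 0.24 & 0.45 & 7.0\\
0.7 & 0.85 & 0.17 & 0.29 & 5.4
\end{tabular}
\caption{\it Longitudinal fraction, size of the moment and effective analyzing
power in photoproduction. The last column is the cross section for
$\gamma u\to\rho^+d$ at $P_\perp=2$~GeV with $\alpha_s=0.3$.}
\label{tab}
\end{table}

At $z=0.5$ and $P_\gamma S_T=0.4$, an error $\sigma({\cal A})=0.02$ requires about
$8\cdot10^4$ events. For $xu(x)=0.5$ and a bin with $\Delta z=0.2$ and
$\Delta\ln x=0.5$, this corresponds to a photon-proton luminosity of about
$0.2$~fb$^{-1}$. At $x=0.25$ the photon energy in the target frame is 34~GeV.
Acceptance, target dilution and isolation losses are not included.

\subsection{Electroproduction}

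Hoyer et al.\ \cite{hoyer} have pointed out that the real-photon amplitude is
sensitive to large transverse distances near $\xi=0,1$, where $D_\xi$ or $D_{\xb}$
vanishes. For a virtual photon these denominators are at least
$\min(Q^2,\zb w)$. The calibration extends to this case as follows.

The part of $X$ that survives the average over $\psi$ is
\be
\overline X=-y(2-y)(B_+A_--B_-A_+)
=-\sqrt2\,y(2-y)\,CH\,\big(zQ^2A_-+\zb sA_+\big).
\label{Xbar}
\ee
It is linear in $HJ$ and $HK$, with known coefficients. The unpolarized
$\sin^2\theta$ term of (\ref{master}) measures $H^2$, since $C$ never vanishes for
charges of opposite sign. The unpolarized $\cos^2\theta$ term contains
\begin{align}
|L|^2={}&(1+\yb^2)(A_+^2+A_-^2)+4\yb A_0^2\nonumber\\
&-2(2-y)\sqrt{2\yb}\,A_0(A_+-A_-)\cos\psi-4\yb A_+A_-\cos2\psi .
\end{align}
After weighting with the known $q_a(x)$, its three Fourier coefficients are linear
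functions of $J^2$, $JK$ and $K^2$.

This $3\times3$ system is invertible for generic kinematics. To see this, divide
the $\cos\psi$ coefficient by $\eta$. The determinant is then a rational function of
the kinematic variables and of the two parton densities, so it is enough to show
that it is not identically zero. At $Q=0$ and $z\to1$, with $J$ and $K$ kept as
independent variables,
\be
A_++A_-=(e_a-e_b)(J+K),\quad A_+-A_-=(e_a+e_b)(K-J),\quad
A_0/\eta=-(e_a+e_b)J/s .
\ee
For every flavor $(e_a-e_b)^2=1$ and $e_a+e_b=\frac13$. For $0<y<1$ the three
coefficients therefore span $(J+K)^2$, $(K-J)^2$ and $J(K-J)$, which are linearly
independent.

Unpolarized data thus give $H^2$, $J^2$ and $JK$. Assumption iii) yields
\be
HJ=\sqrt{H^2J^2},\qquad HK=HJ\cdot\frac{JK}{J^2},
\ee
which fixes (\ref{Xbar}) for each flavor. A common normalization factor, such as
$\alpha_s^2$, cancels between the polarized and unpolarized data. The moment $M$
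then measures $\sum_a\overline X_a\,\delta q_a$ with known coefficients. The
determinant for the flavor separation is $\pm(\overline X_u^2-\overline X_d^2)$. It
is non-zero at $Q^2=0$ by (\ref{flavor}), and hence also for generic $Q^2$.

The analyzing power remains large. Its maximum over the decay angles is
$|X|/(|L||T|)$. As an example take $a=u$, $Q^2=s$, $z=\frac12$ and the asymptotic DA
$6\xi\xb$. Then $D_\xi=Q^2$ and
\be
(A_+,A_0,A_-)=\frac{f}{3Q^2}\,(10,\sqrt2,2),\qquad
(B_+,B_0,B_-)=\frac{H}{\sqrt2}\,(1,\sqrt2,-1).
\ee
For $y\to1$ the maximum is $3/\sqrt{13}=0.83$.

\subsection{Systematic Effects}

{\bf Helicity Violation.} Let $h$, $h'$ and $\Lambda$ be the helicities of the
incoming quark, the recoil quark and the meson. All amplitudes above have
$\nu\equiv\Lambda+h'-h=0$. Meson masses and higher-twist DAs generate amplitudes
with $\nu\ne0$, nominally of relative order $m_\rho/P_\perp$. The product of two
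arbitrary two-body amplitudes enters the cross section with the azimuthal factor
\be
e^{i(\Lambda_1-\Lambda_2)\phi+i(h_1-h_2)\phi_S}
=e^{i(\Lambda_1-\Lambda_2)(\phi+\phi_S)}\,e^{-i(\nu_1-\nu_2)\phi_S}.
\ee
The weights defining $n_L$ and $M$ depend on the azimuths only through
$\phi+\phi_S$. Averaging over $\phi_S$ at fixed $\phi+\phi_S$ removes all terms with
$\nu_1\ne\nu_2$. Helicity-violating two-body amplitudes therefore affect
(\ref{calib}) only quadratically.

{\bf Tests and Limitations.} Assumption i) is not a proven factorization theorem,
and corrections of relative order $\alpha_s$ have not been calculated here. The
direct process is suppressed by $f^2/P_\perp^2$ relative to ordinary fragmentation.
That background has to be removed by the isolation requirement, and its residual
size needs a study of a specific detector.

The same data can test the leading-order description in three ways. By
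(\ref{moments}), $(1+z^2)\,n_T/(\zb^2n_L)$ must be independent of $z$, up to the
logarithmic scale dependence of $r$. By (\ref{master}), there must be no
$\cos2\phi$ term and no single spin asymmetry. Finally, a longitudinally polarized
target must return the known $\Delta q(x)$.

\section{Summary}

In the direct production of charged $\rho$ mesons, transversity generates the
double spin modulation $\sin2\theta\cos(\phi+\phi_S)$ of the decay distribution. Its
coefficient has been derived at leading order for all $Q^2$.

Within semi-exclusive factorization, this coefficient is fixed by unpolarized data
of the same reaction. For real photons the extraction reduces to
Eq.~(\ref{calib}), and proton and neutron targets separate all four light flavors.
The only chiral-odd input is one sign, which is a property of the $\rho$ meson.

The rate is lower than in ordinary SIDIS, so the Collins and two-meson asymmetries
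remain the natural tools for mapping the $x$- and $Q^2$-dependence. The present
method provides the absolute normalization and the sign that those asymmetries
leave open.

\end{document}
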